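\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Denominators of Dijkgraaf--Witten invariants]{Denominators of Dijkgraaf--Witten invariants and the Asai--Yoshida conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the denominators of the Dijkgraaf--Witten invariants in all dimensions in terms of the first homology group. This extends Turaev's integrality theorem for surfaces. In the untwisted case we obtain a proof of the Asai--Yoshida conjecture: the number of homomorphisms, or of crossed homomorphisms, from a finitely generated group $\pi$ to a finite group $G$ is divisible by the greatest common divisor of the orders of $G$ and $\pi/[\pi,\pi]$.

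{\bf AMS Classification} 57R56, 20D60, 20J06

{\bf Keywords:} Dijkgraaf--Witten invariants, integrality, Frobenius theorem, crossed homomorphisms
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The invariants of Dijkgraaf and Witten \cite{dw} count the homomorphisms from the fundamental group of a manifold to a finite group, each homomorphism being weighted by a root of unity. Only a homology class is needed to define the weights, and we shall work in this generality. Let $X$ be a connected CW-complex with finitely generated fundamental group $\pi$, and let $z\in H_n(X;\ZZ)$, where $n\geq 1$. Let $G$ be a finite group and $\alpha\in H^n(G;\CC^*)$. A homomorphism $\gamma:\pi\to G$ determines a homotopy class of maps $X\to K(G,1)$ and hence a class $\gamma^*\alpha\in H^n(X;\CC^*)$. Set
\begin{equation}\label{def}
Z_\alpha(X,z)=(\#G)^{-1}\sum_{\gamma\in\Hom(\pi,G)}\langle\gamma^*\alpha,z\rangle\in\CC .
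\end{equation}
For a closed connected oriented $n$-manifold $M$, the number $Z_\alpha(M)=Z_\alpha(M,[M])$ is the usual {\it Dijkgraaf--Witten invariant}.

The sum in \eqref{def} is an algebraic integer, and our subject is the extent to which it cancels the denominator $\#G$. Turaev \cite[Theorem 1.1]{tu} proved that $Z_\alpha(M)$ is a positive integer when $M$ is a surface of positive genus; see also \cite{kh}. We prove a divisibility theorem for all pairs $(X,z)$.

Divisibility is understood throughout in the ring $R$ of all algebraic integers. Homology and cohomology groups are written additively. For an infinite group $H$, we agree that $\gcd(\#G,\#H)=\#G$.

\begin{theor}\label{main}
Let $X$, $z$, $G$, $\alpha$ be as above. Let $H=H_1(X;\ZZ)$, and let $q$ be the order of $\alpha$ in $H^n(G;\CC^*)$.

{\rm (a)} If $n\leq 2$, then $\#G\cdot Z_\alpha(X,z)$ is divisible by $\gcd(\#G,\#H)$.

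{\rm (b)} For every $n$, the number $\#G\cdot Z_\alpha(X,z)$ is divisible by $\gcd(\#G,\#(qH))$.
\end{theor}

Part (a) is the best possible statement in terms of $\#G$ and $\#H$: if $G$ and $H$ are cyclic and $\alpha=0$, then $\#G\cdot Z_\alpha(X,z)=\gcd(\#G,\#H)$. The factor $q$ in (b) is needed already for $n=3$.

\begin{corol}\label{cor}
Let $M$ be a closed connected oriented manifold of dimension $n\geq1$ and let $H=H_1(M;\ZZ)$. If $H$ is finite, $\alpha\in H^n(G;\CC^*)$ has order $q$, and $\#G$ divides $\#(qH)$, then $Z_\alpha(M)$ is an algebraic integer. The numbers $Z_\alpha(M)$ are algebraic integers for all $G$ and $\alpha$ if and only if $H$ is infinite.
\end{corol}

For the ``only if'' part, note that $Z_0(M)=1/2$ when $H$ is finite and $G$ is cyclic of order $2\,\#H$. The rest is immediate from Theorem \ref{main}. In Remark \ref{lens} we give a family of lens spaces for which the condition that $\#G$ divide $\#(qH)$ is also necessary for integrality.

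For a surface $M$, Turaev's formula \cite[Theorem 1.2]{tu} expresses $Z_\alpha(M)$ as the sum of the numbers $(\#G/\dim\rho)^{-\chi(M)}$ over the irreducible projective representations $\rho$ of class $\alpha$. Such a sum is visibly positive and rational. Its integrality, deduced in \cite{tu} from the fact that $\dim\rho$ divides $\#G$, is a special case of Corollary \ref{cor}, whose proof uses neither representations nor quantum topology. Positivity and rationality do not extend to our setting, see Remark \ref{pos}.

Integrality for manifolds with infinite $H$ is a known phenomenon. Gilmer \cite[Corollary 2.12]{gi} established it for an axiomatically defined class of topological quantum field theories. For $\alpha=0$, it is the theorem of Solomon \cite{so} in the form given by Gordon and Rodriguez-Villegas \cite{gr}. The substance of Theorem \ref{main} lies in the case of finite $H$, where it is new even for $\alpha=0$. For $\alpha=0$ we can also allow $\pi$ to act on $G$. Recall that a {\it crossed homomorphism} is then a map $\lambda:\pi\to G$ such that $\lambda(xy)=\lambda(x)\,{}^x\lambda(y)$ for all $x,y\in\pi$.

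\begin{theor}\label{ay}
Let a finitely generated group $\pi$ act by automorphisms on a finite group $G$, and let $H=\pi/[\pi,\pi]$. The number of crossed homomorphisms $\pi\to G$ is divisible by $\gcd(\#G,\#H)$. In particular,
\begin{equation}\label{hom}
\#\Hom(\pi,G)\equiv 0\pmod{\gcd(\#G,\#H)}.
\end{equation}
\end{theor}

For finite cyclic $\pi$, Formula \eqref{hom} is the theorem of Frobenius \cite{fr} on the equation $g^k=1$. Yoshida \cite{yo} proved \eqref{hom} for finite abelian $\pi$. Both assertions of Theorem \ref{ay} were conjectured for finite $\pi$ by Asai and Yoshida \cite{ay} in 1993, and were posed as questions for finitely generated $\pi$ in \cite[Section 6]{bkv}. They were known with the exponent of $H$ in place of its order \cite{bkv}, and for several special types of $H$, see \cite{ay}, \cite{at}. The widest class of groups $H$ for which we know an earlier proof is that of Khudyakov \cite{khu}. He proved \eqref{hom} for finite $\pi$ such that $H$ is the product of a cyclic group and a group of cube-free exponent.

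Formula \eqref{hom} can be stated in terms of equations. Consider a system of coefficient-free equations in $k$ unknowns and its matrix of exponent sums. The number of solutions in $G$ is divisible by the greatest common divisor of $\#G$ and all the $k\times k$ minors of this matrix.

The proofs rest on a congruence for weighted sums over the sections of an extension of a free abelian group $L$ by a finite $p$-group. The sections are prescribed on a subgroup $K\subset L$ of $p$-power index. M\"obius inversion over subgroups of $L$ allows us to replace $L/K$ with groups of the same order and larger exponent, and so eventually with a cyclic group. Each replacement produces an error term. We dispose of it by a second M\"obius inversion, over elementary abelian subgroups of the $p$-group. This succeeds because the M\"obius coefficients are, up to sign, the orders of the Sylow $p$-subgroups of the groups $GL_j(\FF_p)$.

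The congruence is proved in Section \ref{se2}. In Section \ref{se3} we construct weights from cohomology classes and deduce Theorems \ref{main} and \ref{ay}. Section \ref{se4} treats non-orientable manifolds.

Several auxiliary devices are borrowed. Induction through centralizers goes back to Frobenius and is used in \cite{yo}. The reductions to crossed homomorphisms and to $p$-groups are known in the unweighted case, see \cite{ay}, \cite{an}. For cyclic $L/K$ we follow \cite{km}, \cite{bkv} and use a lemma of Brauer \cite{bra}. The replacement of a finite cyclic quotient of $\pi$ by an infinite one also appears in \cite{bkv}.

\section{Weighted sums over sections}\label{se2}

By an {\it extension} we mean a group $E$ with an epimorphism onto a free abelian group $L$ of finite positive rank, such that the kernel $P$ is finite. A {\it section} is a homomorphism $s:L\to E$ right inverse to this epimorphism. The sections form a finite set $S(E)$, on which $P$ acts by conjugation. A {\it subextension} is a subgroup $E'\subset E$ mapping onto $L$. Its kernel is $E'\cap P$, and $S(E')\subset S(E)$.

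Suppose that $L=\ZZ c\oplus L'$ with $c\neq0$, that $s\in S(E)$, and that $Q\subset P$ is a subgroup centralized by $s(L')$ and normalized by $s(c)$. For each $g\in Q$, there is a section $s_g$ which agrees with $s$ on $L'$ and sends $c$ to $g\,s(c)$. A {\it weight} on $E$ is a $P$-invariant function $\theta:S(E)\to R$ such that
\begin{equation}\label{weight}
\sum_{g\in Q}\theta(s_g)\equiv0\pmod{\#Q}
\end{equation}
for all such $c$, $L'$, $s$, $Q$. The constant function $1$ is a weight. A weight restricts to a weight on every subextension.

For $Y\subset S(E)$, write $\theta(Y)=\sum_{s\in Y}\theta(s)$. If $Y$ is $P$-invariant and $\kappa$ is an equivariant map from $Y$ to a $P$-set, then
\begin{equation}\label{orbit}
\theta(Y)=\sum_x\,[P:P_x]\;\theta(\kappa^{-1}(x)),
\end{equation}
where $x$ runs over representatives of the orbits in $\kappa(Y)$ and $P_x$ is the stabilizer of $x$.

Fix a prime $p$ and set $\mu_j=(-1)^jp^{j(j-1)/2}$ for $j\geq0$. For a $d$-dimensional vector space $U$ over $\FF_p$, the Gauss binomial formula gives
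\begin{equation}\label{moeb}
\sum_{V\subset U}\mu_{\dim V}=\sum_{V\subset U}\mu_{\dim U/V}=\prod_{i=0}^{d-1}(1-p^i)=
\begin{cases}1&\text{if }d=0,\\0&\text{if }d>0,\end{cases}
\end{equation}
where $V$ runs over the subspaces of $U$. We need two more properties of these numbers. First, $|\mu_j|$ is the order of a Sylow $p$-subgroup of $GL_j(\FF_p)$. Second, since $(j-1)(j-2)\geq0$,
\begin{equation}\label{gain}
p^{1-j}\mu_j\in\ZZ\quad\text{for all }j\geq0 .
\end{equation}

Let $K\subset L$ be a subgroup and let $N\subset P$ be a normal subgroup of $E$. A bar will denote reduction modulo $N$. Thus $\bar E=E/N$, $\bar P=P/N$, and a section $s$ induces a homomorphism $\bar s:L\to\bar E$. Call a set $Y\subset S(E)$ {\it $(K,N)$-saturated} if it is $P$-invariant and is a union of fibers of the map $s\mapsto\bar s|_K$. Only the case $N=1$ of the next theorem is applied later, but the induction requires arbitrary $N$.

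\begin{theor}\label{key}
Let $\theta$ be a weight on an extension $E\to L$ whose kernel $P$ is a $p$-group. Let $N\subset P$ be a normal subgroup of $E$ and let $K\subset L$ be a subgroup of index $p^m$, where $m\geq0$. For every $(K,N)$-saturated set $Y\subset S(E)$, the sum $\theta(Y)$ is divisible by
$$D=\min(\#P,\;p^m\,\#N).$$
\end{theor}

\begin{proof}
Let $p^e$ be the exponent of $L/K$, so that $e\leq m$. We use induction on $m$ and, for fixed $m$, descending induction on $e$. All the other data, including $L$, are allowed to vary.

\smallskip
{\it Step 1. Reduction to one fiber.} Apply \eqref{orbit} to the map $s\mapsto\bar s|_K$. Given $s_0\in Y$, let $E_0$ be the preimage in $E$ of the centralizer of $\bar s_0(K)$ in $\bar E$. This is a subextension containing $N$, and its kernel $P_0$ is the stabilizer of $\bar s_0|_K$. Since $L$ is abelian, the fiber through $s_0$ lies in $S(E_0)$. If the sum of $\theta$ over this fiber is divisible by $\min(\#P_0,p^m\#N)$, then the corresponding term of \eqref{orbit} is divisible by $D$. So, without changing $L$ or $K$, we may assume that
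\begin{equation}\label{central}
Y=\{s\in S(E):\bar s|_K=\bar s_0|_K\}\quad\text{and}\quad\bar s_0(K)\text{ is central in }\bar E .
\end{equation}

\smallskip
{\it Step 2. The cyclic case.} Suppose that $e=m$, which includes the case $m=0$. Then $L=\ZZ c\oplus L'$ and $K=\ZZ p^mc\oplus L'$ for suitable $c\neq0$ and $L'$. Assume \eqref{central}. The finite $p$-group $\bar E/\bar s_0(K)$ contains $\bar P$ as a normal subgroup. Hence $\bar P$ has subgroups normal in $\bar E$ of all orders dividing $\#\bar P$. Choose a normal subgroup $P_1$ of $E$ such that $N\subset P_1\subset P$ and $\#P_1=D$. Note that $\#\bar P_1\leq p^m$.

Partition $Y$ according to the reduction of a section modulo $P_1$. The part containing $s_1\in Y$ is $Y_1=Y\cap S(E_1)$, where $E_1=P_1s_1(L)$. We claim that
\begin{equation}\label{free}
Y_1=\{s\in S(E_1):\bar s|_{L'}=\bar s_1|_{L'}\}.
\end{equation}
It suffices to check that $x^{p^m}=y^{p^m}$ for $x=\bar s(c)$, $y=\bar s_1(c)$ and any $s\in S(E_1)$. This is a case of Brauer's lemma, and we recall the argument. The formula $g\mapsto xgy^{-1}$ defines a permutation of $\bar P_1$. Since $y^{p^m}$ is central, the $p^m$-th power of this permutation is left multiplication by $x^{p^m}y^{-p^m}\in\bar P_1$. The order of the permutation is therefore a power of $p$. Its cycles have length at most $p^m$, so its $p^m$-th power is the identity. Thus $x^{p^m}=y^{p^m}$.

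Now apply \eqref{orbit} to the group $P_1$ and the map $s\mapsto s|_{L'}$ on $Y_1$. The stabilizer of $s|_{L'}$ is the centralizer $Q$ of $s(L')$ in $P_1$, and $Q$ is normalized by $s(c)$. By \eqref{free}, the fiber through $s$ is $\{s_g:g\in Q\}$. By \eqref{weight}, each term of \eqref{orbit} is divisible by $[P_1:Q]\,\#Q=D$. This proves the theorem when $e=m$.

\smallskip
{\it Step 3. Reduction of the rank.} From now on $L/K$ is not cyclic. There is a decomposition $L=L_1\oplus L_2$ and a basis $c_1,\dots,c_r$ of $L_1$ such that
$$K=\ZZ p^{e_1}c_1\oplus\dots\oplus\ZZ p^{e_r}c_r\oplus L_2,\qquad e=e_1\geq\dots\geq e_r\geq1,\quad r\geq2 .$$
We reduce to the case $L_2=0$ by applying \eqref{orbit} to the map $s\mapsto s|_{L_2}$. Given $s'\in Y$, let $P'$ be the centralizer of $s'(L_2)$ in $P$. Restriction to $L_1$ identifies the sections of $E$ that agree with $s'$ on $L_2$ with the sections of the extension $P's'(L_1)\to L_1$. Under this identification $\theta$ becomes a weight, as one sees by adding $L_2$ to the summand $L'$ in \eqref{weight}. The fiber of $Y$ through $s'$ becomes a $(K\cap L_1,N\cap P')$-saturated set. Moreover, $L_1/(K\cap L_1)\cong L/K$, and
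$$[P:P']\,\min\bigl(\#P',\,p^m\,\#(N\cap P')\bigr)$$
is a multiple of $D$, because $[N:N\cap P']$ divides $[P:P']$.

We may therefore assume that $L=L_1$ and, by Step 1, that \eqref{central} holds. Set
$$b_1=p^{e_1}c_1,\qquad b_i=p^{e_i-1}c_i\quad(2\leq i\leq r),\qquad B=\ZZ b_1\oplus\dots\oplus\ZZ b_r .$$
Then
$$K=pB+\ZZ b_1,\qquad[L:pB]=p^{m+1},\qquad[L:B]=p^{m+1-r}.$$

\smallskip
{\it Step 4. A central lift of $B$.} Suppose that for some $i\geq2$, none of the elements $\bar s(b_i)$ with $s\in Y$ is central in $\bar E$. Apply \eqref{orbit} to the map $s\mapsto\bar s(b_i)$. For $s\in Y$, the preimage $E'$ of the centralizer of $\bar s(b_i)$ is a proper subextension containing $N$. Its kernel $P'$, which is the stabilizer of $\bar s(b_i)$, thus has index at least $p$ in $P$. The fiber through $s$ is a $(K+\ZZ b_i,N)$-saturated subset of $S(E')$, and $K+\ZZ b_i$ has index $p^{m-1}$ in $L$. By induction, the sum of $\theta$ over the fiber is divisible by $\min(\#P',p^{m-1}\#N)$. After multiplication by $[P:P']$ it is divisible by $D$, and we are done in this case.

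We may thus assume that for each $i=1,\dots,r$ there is a section $s_i\in Y$ with $\bar s_i(b_i)$ central in $\bar E$; for $i=1$, take $s_1=s_0$. Define a homomorphism $\nu$ from $B$ to the center of $\bar E$ by $\nu(b_i)=\bar s_i(b_i)$. It lifts the inclusion $B\subset L$. It agrees with $\bar s_0$ on $K$, since $K$ is generated by $b_1,pb_2,\dots,pb_r$ and all the $s_i$ lie in $Y$.

For every $s\in S(E)$, we obtain a homomorphism
$$\lambda_s:B\to\bar P,\qquad\lambda_s(b)=\bar s(b)\,\nu(b)^{-1}.$$
Its image is centralized by $\bar s(L)$. Conjugating $s$ by $g\in P$ conjugates $\lambda_s$ by $\bar g$. Set
$$I=\{s\in S(E):\Ker\lambda_s=pB\}.$$

\smallskip
{\it Step 5. We have $\theta(Y)\equiv-\theta(I)\pmod D$.} For a subgroup $J$ with $pB\subset J\subset B$, let
$$Y_J=\{s\in S(E):\lambda_s(J)=1\}.$$
This set is $(J,N)$-saturated, and $Y_K=Y$. By \eqref{moeb},
\begin{equation}\label{first}
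\theta(I)=\sum_{pB\subset J\subset B}\mu_{\dim J/pB}\;\theta(Y_J).
\end{equation}
The term $J=K$ equals $-\theta(Y)$. We show that all other terms are divisible by $D$. Put $j=\dim J/pB$, so that $[L:J]=p^{m+1-j}$.

If $j=1$ and $J\neq K$, then $b_1=p^ec_1\notin J$. So $L/J$ has order $p^m$ and exponent greater than $p^e$. By the descending induction, $D$ divides $\theta(Y_J)$.

If $j=0$, choose a subgroup $J'$ as in the previous paragraph, which is possible because $r\geq2$. The set $Y_{pB}$ is $(J',N)$-saturated, since $pB\subset J'$. So $D$ divides $\theta(Y_{pB})$ for the same reason.

If $j\geq2$, then $\theta(Y_J)$ is divisible by $\min(\#P,p^{m+1-j}\#N)$ by the induction on $m$. By \eqref{gain}, $D$ divides $\mu_j\,\theta(Y_J)$.

\smallskip
{\it Step 6. We have $\theta(I)\equiv0\pmod D$.} Consider the pairs of subgroups $V\subset W\subset\bar P$ with $W\cong(\ZZ/p\ZZ)^r$. Let $E_{V,W}$ be the group of elements of $E$ whose images in $\bar E$ normalize $V$ and $W$ and act trivially on $W/V$. Set
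$$Y_{V,W}=\{s\in S(E):s(L)\subset E_{V,W}\text{ and }\lambda_s(B)\subset V\}.$$
We claim that
\begin{equation}\label{second}
\theta(I)=\sum_{(V,W)}\mu_{\dim W/V}\;\theta(Y_{V,W}).
\end{equation}
Since $B\cong\ZZ^r$, a section $s$ lies in $I$ if and only if $\lambda_s(B)\cong(\ZZ/p\ZZ)^r$. So it suffices to prove the following for fixed $s$ and $W$: the sum of $\mu_{\dim W/V}$ over all $V$ with $s\in Y_{V,W}$ equals $1$ if $\lambda_s(B)=W$, and equals $0$ otherwise.

We may assume that $\bar s(L)$ normalizes $W$ and that $\lambda_s(B)\subset W$. Otherwise the sum is empty and $\lambda_s(B)\neq W$. Now $s\in Y_{V,W}$ exactly when $V$ contains the subgroup $V_0=\lambda_s(B)\,[\bar s(L),W]$ of $W$. By \eqref{moeb}, our sum is $1$ if $V_0=W$ and $0$ otherwise. The group $\bar s(B)\subset W\nu(B)$ centralizes $W$. Hence $L$ acts on the $\FF_p$-vector space $W/\lambda_s(B)$ through the finite $p$-group $L/B$, and the space of coinvariants is $W/V_0$. A non-zero finite-dimensional representation of a finite $p$-group over $\FF_p$ has non-zero coinvariants. Therefore $V_0=W$ if and only if $\lambda_s(B)=W$. This proves \eqref{second}.

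Take a pair $(V,W)$ with $Y_{V,W}\neq\emptyset$ and put $j=\dim W/V$. Then $E'=E_{V,W}$ is a subextension; let $P'$ be its kernel. Let $N'$ be the preimage of $V$ in $P$. Since $W$ is abelian, $N'\subset P'$. The group $N'$ is normal in $E'$ and has order $p^{r-j}\#N$. The set $Y_{V,W}$ consists of the sections of $E'$ that agree with $\nu$ on $B$ modulo $N'$, and it is $P'$-invariant. It is thus a $(B,N')$-saturated subset of $S(E')$. As $[L:B]=p^{m+1-r}<p^m$, the induction on $m$ shows that $\theta(Y_{V,W})$ is divisible by
$$\min(\#P',\;p^{m+1-j}\,\#N).$$

Let $P''$ be the stabilizer of the pair $(V,W)$ in $P$. The $P$-orbit of this pair contributes
\begin{equation}\label{contr}
\mu_j\,[P:P'']\;\theta(Y_{V,W})
\end{equation}
to \eqref{second}. The kernel of the action of $P''$ on $W/V$ is $P'$. So $P''/P'$ is a $p$-subgroup of $GL_j(\FF_p)$, and its order divides $\mu_j$. It follows that $\mu_j[P:P'']\,\#P'$ is a multiple of $\#P$. By \eqref{gain}, $\mu_j\,p^{m+1-j}\#N$ is a multiple of $p^m\#N$. Hence \eqref{contr} is divisible by $D$, and so is $\theta(I)$. Together with Step 5, this completes the induction.
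\end{proof}

We now pass to kernels of arbitrary order.

\begin{corol}\label{sylow}
Let $L$ be a free abelian group of finite positive rank and let $K\subset L$ have index $p^m$. Let $L/K$ act on a finite group $C$, and let $\theta$ be a weight on the extension $E=C\rtimes L\to L$. Let $Y$ be the set of sections $s$ such that $s(k)=(1,k)$ for all $k\in K$. Then $\theta(Y)$ is divisible by $\gcd(\#C,p^m)$.
\end{corol}

\begin{proof}
Let $T$ be the set of left cosets of a Sylow $p$-subgroup in the finite quotient $C\rtimes(L/K)$ of $E$. Let $\Omega$ be the product of $p^m(p-1)$ copies of the $E$-set $T$. For $s\in Y$, the group $s(L)$ acts on $T$ through a $p$-group. Its number of fixed points in $T$ is congruent to $\#T$ modulo $p$ and so is prime to $p$. Its number of fixed points in $\Omega$ is therefore congruent to $1$ modulo $p^m$. Thus
$$\theta(Y)\equiv\sum_{\omega\in\Omega}\theta(Y_\omega)\pmod{p^m},$$
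where $Y_\omega$ is the set of $s\in Y$ such that $s(L)$ fixes $\omega$.

If $Y_\omega\neq\emptyset$, then the stabilizer $E_\omega$ of $\omega$ is a subextension. Its kernel $C_\omega$ is a $p$-group, and $Y_\omega$ is a $(K,1)$-saturated subset of $S(E_\omega)$. By Theorem \ref{key}, $\theta(Y_\omega)$ is divisible by $\min(\#C_\omega,p^m)$. The $C$-orbit of $\omega$ contributes $[C:C_\omega]\,\theta(Y_\omega)$ to the sum, and this is divisible by $\gcd(\#C,p^m)$.
\end{proof}

\section{Weights derived from cohomology classes}\label{se3}

Let $\Lambda$ be $\ZZ$ or $\ZZ/q\ZZ$ with $q\geq1$. Let $\Lambda^\vee=\Hom(\Lambda,\CC^*)$, which is respectively $\CC^*$ or the group of $q$-th roots of unity. Fix a finite group $G$ and a class $\alpha\in H^n(G;\Lambda^\vee)$ with $n\geq1$. For a group $\Gamma$, a class $z\in H_n(\Gamma;\Lambda)$, and a homomorphism $\gamma:\Gamma\to G$, set
$$w_z(\gamma)=\langle\gamma^*\alpha,z\rangle\in\CC^* .$$
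This is a root of unity, since $\#G$ annihilates $\alpha$. It is unchanged when $\gamma$ is conjugated by an element of $G$, since inner automorphisms act trivially on cohomology. For these and other standard facts on the homology of groups, see \cite{bro}.

\begin{lemma}\label{linear}
Let $\Gamma_0$ be the kernel of an epimorphism $\Gamma\to\ZZ$ and let $t\in\Gamma$ map to $1$. Let $\gamma:\Gamma\to G$ be a homomorphism and let $Q\subset G$ be a subgroup centralized by $\gamma(\Gamma_0)$. For $g\in Q$, let $\gamma_g:\Gamma\to G$ be the homomorphism which agrees with $\gamma$ on $\Gamma_0$ and sends $t$ to $g\gamma(t)$. Then for any $z\in H_n(\Gamma;\Lambda)$, the sum $\sum_{g\in Q}w_z(\gamma_g)$ is either $0$ or $\#Q\cdot w_z(\gamma)$.
\end{lemma}

\begin{proof}
Realize $K(\Gamma,1)$ as the mapping torus of a based cellular self-map of a complex $F=K(\Gamma_0,1)$. It is a quotient of $F\times[0,1]$, and the loop traced by the base point represents $t$. Let $f:K(\Gamma,1)\to K(G,1)$ be a based map inducing $\gamma$. The homomorphism $\Gamma_0\times Q\to G$, $(x,g)\mapsto\gamma(x)g$, is induced by a map $h:F\times K(Q,1)\to K(G,1)$. By homotopy extension, we may assume that $h(y,*)=f(y,0)$ for all $y\in F$. Choose a based loop $\ell_g$ in $K(Q,1)$ representing $g$, and set
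$$f_g(y,a)=\begin{cases}h(y,\ell_g(2a))&\text{for }0\leq a\leq1/2,\\ f(y,2a-1)&\text{for }1/2\leq a\leq1.\end{cases}$$
This defines a map $K(\Gamma,1)\to K(G,1)$ inducing $\gamma_g$.

A cellular cycle representing $z$ has the form $u\times[0,1]+v$, where $u$ is an $(n-1)$-cycle and $v$ is an $n$-chain of $F$ with coefficients in $\Lambda$. Subdividing the interval at $1/2$, we get
$$(f_g)_*(z)=f_*(z)+h_*([u]\times[\ell_g]).$$
Since $g\mapsto[\ell_g]\in H_1(Q;\ZZ)$ is a homomorphism, so is the map $Q\to\CC^*$ given by $g\mapsto w_z(\gamma_g)/w_z(\gamma)$. The sum of its values is $0$ or $\#Q$.
\end{proof}

Let $\pi$ be a finitely generated group and let $\psi:\pi\to A$ be an epimorphism onto a finite abelian $p$-group. Write $A=L/K$, where $L$ is free abelian of finite positive rank, and set
$$\widetilde\pi=\{(x,l)\in\pi\times L:\psi(x)=l+K\}.$$
The projection $\widetilde\pi\to\pi$ is onto and has central kernel $K$. The projection $\widetilde\pi\to L$ is onto and has kernel $\Delta=\Ker\psi$.

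\begin{theor}\label{lifted}
If $z\in H_n(\pi;\Lambda)$ is the image of a class $\widetilde z\in H_n(\widetilde\pi;\Lambda)$, then the sum $\sum_{\gamma\in\Hom(\pi,G)}w_z(\gamma)$ is divisible by $\gcd(\#G,\#A)$.
\end{theor}

\begin{proof}
Fix $\gamma_0\in\Hom(\pi,G)$. Set $\delta=\gamma_0|_\Delta$, and let $C$ be the centralizer of $\delta(\Delta)$ in $G$. The homomorphism $\delta$ has $[G:C]$ conjugates under $G$. So it suffices to show that the sum of $w_z(\gamma)$ over all $\gamma:\pi\to G$ extending $\delta$ is divisible by $\gcd(\#C,\#A)$.

Conjugation through $\gamma_0$ defines an action of $A=\pi/\Delta$ on $C$. Let $E=C\rtimes L$. The sections of $E$ are the maps $s(l)=(\lambda(l),l)$, where $\lambda:L\to C$ is a crossed homomorphism. Such a section determines a homomorphism
\begin{equation}\label{corr}
\gamma^s:\widetilde\pi\to G,\qquad\gamma^s(x,l)=\lambda(l)\,\gamma_0(x),
\end{equation}
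which extends $\delta$. Every homomorphism $\gamma:\widetilde\pi\to G$ extending $\delta$ arises in this way from a unique $s$. Indeed, $\gamma(x,l)$ and $\gamma_0(x)$ induce the same automorphism of $\delta(\Delta)$. Hence $\gamma(x,l)\gamma_0(x)^{-1}$ lies in $C$. This element depends only on $l$ and defines a crossed homomorphism $L\to C$.

We claim that $\theta(s)=w_{\widetilde z}(\gamma^s)$ is a weight on $E$. Conjugating $s$ by an element of $C$ conjugates $\gamma^s$ by the same element, so $\theta$ is $C$-invariant. Let $c,L',s,Q$ be as in \eqref{weight}. Let $\Gamma_0$ be the preimage of $L'$ in $\widetilde\pi$, and let $t\in\widetilde\pi$ be a preimage of $c$. The elements $\gamma^s(x,l)\in G$ and $s(l)\in E$ act on $C$ by the same automorphism. Therefore $\gamma^s(\Gamma_0)$ centralizes $Q$. Also, $\gamma^{s_g}=(\gamma^s)_g$ for all $g\in Q$. Thus \eqref{weight} follows from Lemma \ref{linear} with $\Gamma=\widetilde\pi$.

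The homomorphism $\gamma^s$ descends to a homomorphism $\gamma:\pi\to G$ if and only if $\lambda(K)=1$, and then $\theta(s)=w_z(\gamma)$. The sum in question is therefore the sum $\theta(Y)$ of Corollary \ref{sylow}, which is divisible by $\gcd(\#C,\#A)$.
\end{proof}

It remains to lift the homology classes. Let $H=\pi/[\pi,\pi]$.

\begin{lemma}\label{lift}
{\rm (a)} The map $H_n(\widetilde\pi;\ZZ)\to H_n(\pi;\ZZ)$ is onto for $n\leq2$.

{\rm (b)} Suppose that $\psi$ is the composition of the projection $\pi\to H$, the multiplication $q:H\to qH$, and an epimorphism $\psi_0:qH\to A$. Then the map $H_n(\widetilde\pi;\ZZ/q\ZZ)\to H_n(\pi;\ZZ/q\ZZ)$ is onto for all $n$.
\end{lemma}

\begin{proof}
(a) Only $n=2$ needs an argument. The central extension $\widetilde\pi\to\pi$ gives an exact sequence
$$H_2(\widetilde\pi;\ZZ)\to H_2(\pi;\ZZ)\to K\to H_1(\widetilde\pi;\ZZ).$$
The last map is injective, because its composition with $H_1(\widetilde\pi;\ZZ)\to L$ is the inclusion $K\subset L$. Hence the first map is onto.

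(b) We may assume that $q\geq2$. Put $L_\QQ=L\otimes\QQ$. The group $L_\QQ/K$ is divisible and contains $A$, so $\psi_0$ extends to a homomorphism $H\to L_\QQ/K$. Compose it with the isomorphism $L_\QQ/K\to L_\QQ/qK$ given by multiplication by $q$. We obtain a homomorphism $\psi':\pi\to L_\QQ/qK$ whose reduction modulo $K$ is $\psi$. Then $(x,l)\mapsto l-\psi'(x)$ is a homomorphism $\widetilde\pi\to K/qK$ extending the projection $K\to K/qK$. Thus every class in $H^1(K;\ZZ/q\ZZ)$ extends to $\widetilde\pi$.

The algebra $H^*(K;\ZZ/q\ZZ)$ is the cohomology of a torus. It is free of finite rank over $\ZZ/q\ZZ$ and is generated in degree one, so all its elements extend to $\widetilde\pi$. Apply the Leray--Hirsch theorem \cite[Theorem 4D.1]{ha} to the torus bundle $K(\widetilde\pi,1)\to K(\pi,1)$. It shows that $H^*(\widetilde\pi;\ZZ/q\ZZ)$ is a free module over $H^*(\pi;\ZZ/q\ZZ)$ with a basis containing $1$. In particular, $H^n(\pi;\ZZ/q\ZZ)\to H^n(\widetilde\pi;\ZZ/q\ZZ)$ is injective. Cohomology with coefficients in $\ZZ/q\ZZ$ is the character group of homology with these coefficients, so the map in homology is onto.
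\end{proof}

{\bf Proof of Theorem \ref{main}.} The sum in \eqref{def} depends only on the image of $z$ in $H_n(\pi;\ZZ)$, which we also denote by $z$. We treat one prime at a time.

(a) Let $p^m$ divide $\gcd(\#G,\#H)$. The finitely generated abelian group $H$, whether finite or infinite, has a quotient $A$ of order $p^m$. By Lemma \ref{lift}(a) and Theorem \ref{lifted} with $\Lambda=\ZZ$, the number $\#G\cdot Z_\alpha(X,z)$ is divisible by $p^m$.

(b) Let $p^m$ divide $\gcd(\#G,\#(qH))$. Choose a quotient $A$ of $qH$ of order $p^m$ and define $\psi$ as in Lemma \ref{lift}(b). Take $\Lambda=\ZZ/q\ZZ$. The $q$-th power map of $\CC^*$ is onto with kernel $\Lambda^\vee$, and $q\alpha=0$. By the exact sequence of coefficients, $\alpha$ is the image of a class $\alpha'\in H^n(G;\Lambda^\vee)$. Let $z'\in H_n(\pi;\Lambda)$ be the reduction of $z$. Then $\langle\gamma^*\alpha,z\rangle=\langle\gamma^*\alpha',z'\rangle$ for all $\gamma$. Lemma \ref{lift}(b) and Theorem \ref{lifted}, applied to $\alpha'$ and $z'$, show that $\#G\cdot Z_\alpha(X,z)$ is divisible by $p^m$. \qed

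\medskip
{\bf Proof of Theorem \ref{ay}.} Let $p^m$ divide $\gcd(\#G,\#H)$. Choose an epimorphism of $\pi$ onto an abelian group $A=L/K$ of order $p^m$, with $L$ as above, and let $\Delta$ be its kernel. The crossed homomorphisms $\pi\to G$ correspond to the splittings $\gamma:\pi\to G\rtimes\pi$ of the projection $G\rtimes\pi\to\pi$. The group $G$ acts on the splittings by conjugation.

Fix a splitting $\gamma_0$ and let $C$ be the centralizer of $\gamma_0(\Delta)$ in $G$. Then $A$ acts on $C$ through $\gamma_0$. As in \eqref{corr}, the splittings that agree with $\gamma_0$ on $\Delta$ correspond bijectively to the crossed homomorphisms $L\to C$ trivial on $K$. By Corollary \ref{sylow} with $\theta=1$, their number is divisible by $\gcd(\#C,p^m)$. The restriction $\gamma_0|_\Delta$ has $[G:C]$ conjugates under $G$, and $[G:C]\gcd(\#C,p^m)$ is a multiple of $\gcd(\#G,p^m)=p^m$. Summing over the conjugacy classes of restrictions, we conclude that $p^m$ divides the number of splittings. \qed

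\begin{remar}\label{lens}
Let $p$ be an odd prime and $1\leq b\leq a\leq e$. Take the lens space $M=L(p^e,1)$, the group $G=\ZZ/p^a\ZZ$, and a class $\alpha\in H^3(G;\CC^*)$ of order $q=p^b$. The group $H^3(G;\CC^*)=H^4(G;\ZZ)$ is cyclic of order $p^a$, generated by the square of a generator $u$ of $H^2(G;\ZZ)$. Let $\gamma_x:\ZZ/p^e\ZZ\to G$ send $1$ to $x$. Then $\gamma_x^*u=xp^{e-a}u'$ for a fixed generator $u'$ of $H^2(\ZZ/p^e\ZZ;\ZZ)$. Since the image of $[M]$ generates $H_3(\ZZ/p^e\ZZ;\ZZ)$, we have $\langle\gamma_x^*\alpha,[M]\rangle=\zeta^{x^2}$, where $\zeta$ is a root of unity of order $p^d$ and $d=\max(0,a+b-e)$. The evaluation of quadratic Gauss sums gives
$$Z_\alpha(M)^2=\pm p^{-d}.$$
So $Z_\alpha(M)$ is an algebraic integer if and only if $a\leq e-b$, that is, if and only if $\#G$ divides $\#(qH)$. In particular, Theorem \ref{main}(a) is false for $n=3$.

When $d>0$, the number $\#G\cdot Z_\alpha(M)$ is divisible by $p^{a-d/2}$, while Theorem \ref{main}(b) gives only $p^{a-d}$. We have not determined the best bound of this fractional kind. One may ask whether $(\#G\cdot Z_\alpha(X,z))^{\lceil n/2\rceil}$ is always divisible by $\gcd(\#G,\#H)$. Theorem \ref{main} gives a positive answer when $n\leq2$, when $\alpha=0$, and when $H$ is infinite.
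\end{remar}

\begin{remar}\label{pos}
Even for infinite $H$, the algebraic integer $Z_\alpha(X,z)$ need not be rational or positive. In dimension three, connected sum with $S^1\times S^2$ multiplies $Z_\alpha$ by $\#G$. So for the connected sum $M$ of $L(3,1)$ and $S^1\times S^2$, with $G=\ZZ/3\ZZ$ and $\alpha\neq0$, we get $Z_\alpha(M)=\pm\sqrt{-3}$.

For an example with $n=2$, let $G$ be the alternating group $A_5$ and let $X=K(G,1)\vee S^1$. The groups $H_2(X;\ZZ)$ and $H^2(G;\CC^*)$ have order two; let $z$ and $\alpha$ be their generators. The endomorphisms of $G$ are the trivial one and $120$ automorphisms. Hence $Z_\alpha(X,z)=1-120=-119$.
\end{remar}

\section{The non-orientable case}\label{se4}

Let $M$ be a closed connected manifold of dimension $n\geq1$, not necessarily orientable, with fundamental group $\pi$ and fundamental class $[M]\in H_n(M;\ZZ/2\ZZ)$. For a finite group $G$ and $\alpha\in H^n(G;\ZZ/2\ZZ)$, Turaev \cite[Section 4]{tu} considers the rational number
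$$Z_\alpha(M)=(\#G)^{-1}\sum_{\gamma\in\Hom(\pi,G)}(-1)^{\langle\gamma^*\alpha,[M]\rangle}.$$
He shows that it is an integer for the non-orientable surfaces other than the real projective plane $P^2$. The results of Section \ref{se3} extend this to all dimensions.

\begin{theor}\label{nonor}
Let $H=H_1(M;\ZZ)$. The integer $\#G\cdot Z_\alpha(M)$ is divisible by $\gcd(\#G,\#(2H))$. In particular, $Z_\alpha(M)\in\ZZ$ if $H$ is infinite.
\end{theor}

\begin{proof}
Take $\Lambda=\ZZ/2\ZZ$, view $\alpha$ as a class with coefficients in $\Lambda^\vee=\{\pm1\}$, and let $z\in H_n(\pi;\Lambda)$ be the image of $[M]$. Let $p^m$ be a prime power dividing $\gcd(\#G,\#(2H))$, and choose a quotient $A$ of $2H$ of order $p^m$. By Lemma \ref{lift}(b) with $q=2$ and Theorem \ref{lifted}, the rational number $p^{-m}\,\#G\cdot Z_\alpha(M)$ is an algebraic integer. It therefore lies in $\ZZ$.
\end{proof}

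\begin{remar}
The group $2H$ cannot be replaced with $H$. Let $M=P^2\times P^4$ be a product of real projective spaces, and let $x,y\in H^1(M;\ZZ/2\ZZ)$ be the generators coming from the two factors. Let $G=\ZZ/4\ZZ$ and $\alpha=v^3$, where $v$ generates $H^2(G;\ZZ/2\ZZ)$. Every homomorphism $\pi\to G$ takes values in the subgroup of order two, on which $v$ restricts to the square of the one-dimensional generator. The four homomorphisms thus pull $\alpha$ back to the classes $(ax+by)^6=ab\,x^2y^4$ with $a,b\in\ZZ/2\ZZ$. Hence $Z_\alpha(M)=(3-1)/4=1/2$, although $\#G=\#H=4$.
\end{remar}

\end{document}
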